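\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{constr}[theorem]{Construction}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of the Ore-type theorem for $[3]$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Lu, and Luo proved that a hypergraph on $n\geq 6$ vertices with edges of size at most $3$ has a Hamiltonian Berge cycle if any two non-adjacent vertices have degree sum at least $n+65$ in the $2$-shadow.

We give a short proof of this theorem, with $64$ in place of $65$. We rotate a suitably chosen Hamiltonian Berge path once at each end and then apply Ore's argument for graphs. The same proof works for edges of size at most $r$, for every fixed $r$ and all large $n$, which answers a question of Li, Lu, and Luo.
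\end{abstract}

\section{Introduction}

A graph is {\em Hamiltonian} if some cycle passes through all of its vertices. Dirac~\cite{D} showed that minimum degree at least $n/2$ forces a graph on $n\geq 3$ vertices to be Hamiltonian, and Ore found that a bound on degree sums is enough.

\begin{theorem}[Ore's Theorem~\cite{Ore}]
A graph on $n\geq 3$ vertices is Hamiltonian if any two non-adjacent vertices have degree sum at least $n$.
\end{theorem}

We are concerned with a hypergraph version of this theorem. An {\em $[r]$-graph} is a hypergraph $\cH$ whose edges have size at most $r$. Two distinct vertices are {\em adjacent}, or {\em neighbors}, if some edge contains both. The adjacent pairs form a graph $\partial\cH$ on $V(\cH)$, the {\em $2$-shadow} of $\cH$, so $d_{\partial\cH}(v)$ is the number of neighbors of $v$.

A {\em Berge path} from $v_1$ to $v_t$ is a sequence $\cP=v_1,e_1,v_2,\ldots,e_{t-1},v_t$ of distinct vertices and distinct edges with $\{v_i,v_{i+1}\}\subseteq e_i$ for all $i$. We write $E(\cP)=\{e_1,\ldots,e_{t-1}\}$. Adding an edge outside $E(\cP)$ that contains $v_t$ and $v_1$ gives a {\em Berge cycle}. The path or cycle is {\em Hamiltonian} if $t=|V(\cH)|$.

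Dirac-type conditions for Hamiltonian Berge cycles were obtained by Coulson and Perarnau~\cite{CP} and by Kostochka, Luo, and McCourt~\cite{KLM}. For P\'osa-type and Fan-type conditions, see~\cite{S} and~\cite{CL}. Li, Lu, and Luo proved the following Ore-type theorem, with $d_0=65$.

\begin{theorem}[Li, Lu, Luo~\cite{LLL}]\label{mainthm}
For some absolute constant $d_0\geq 1$, every $[3]$-graph $\cH$ on $n\geq 6$ vertices with
\begin{equation}\label{ore}
d_{\partial\cH}(u)+d_{\partial\cH}(v)\geq n+d_0\quad\mbox{for all distinct non-adjacent $u,v\in V(\cH)$}
\end{equation}
has a Hamiltonian Berge cycle.
\end{theorem}

Their proof, the only one we are aware of, studies a longest Berge cycle. It uses four degree classes and a series of rerouting arguments that depend on edges having at most three vertices. They asked whether the theorem extends to $[r]$-graphs for every fixed $r$ and large $n$.

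We give a short proof of Theorem~\ref{mainthm} with $d_0=64$. The size of the edges affects only the constants in our argument, so we present it for all $r$, and this also answers their question.

\begin{theorem}\label{general}
Let $r\geq 3$, $d_0=4(r-1)^4$, and $n>d_0$. Every $[r]$-graph $\cH$ on $n$ vertices satisfying~\eqref{ore} has a Hamiltonian Berge cycle.
\end{theorem}

The proof of Theorem~\ref{general} uses no outside results, and its case $r=3$ is Theorem~\ref{mainthm} for $n\geq 65$. We treat the finitely many remaining values of $n$ exactly as in~\cite{LLL}. If $6\leq n\leq 64$, two non-adjacent vertices would have degree sum at most $2n-4<n+64$. So~\eqref{ore} forces $\partial\cH$ to be complete, and the following theorem applies.

\begin{theorem}[Lu, Wang~\cite{LW}]
If $\cH$ is a $[3]$-graph on $n\geq 6$ vertices and $\partial\cH$ is complete, then $\cH$ has a Hamiltonian Berge cycle.
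\end{theorem}

\subsection{Proof idea and outline}

The classical proof of Ore's Theorem takes a Hamiltonian path in an edge-maximal counterexample and closes it with two crossing edges; see also~\cite{BC}. For a Berge path this can fail, because the edges we need may already be used by the path. It still works if the two ends are non-adjacent and each lies in few edges of the path.

We find such ends by averaging. An end with $k$ neighbors can be moved to at least $k/(r-1)$ different vertices by a single rotation. If the path has only $O(k)$ edges of size greater than $2$, then one of these vertices lies in a bounded number of edges of the path. The main new step is to find a path of this kind. We add edges of size $2$ for as long as the hypergraph remains a counterexample. Among the pairs that could not be added, we choose one whose smaller degree $k$ is largest. This pair is joined by a Hamiltonian Berge path with at most $2k+1$ edges of size greater than $2$.

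Rotations are due to P\'osa~\cite{P}, and the two kinds of Berge rotation that we use appear in the work of Salia~\cite{S}. The averaging is related to the count of {\em bridges} in~\cite{LLL}, which also exploits the fact that an edge of a Berge cycle contains few extra vertices. Two easy consequences of~\eqref{ore} are used there as well: no vertex has very small degree, and the vertices of degree less than $n/2$ are pairwise adjacent.

Section~2 contains the crossing lemma and the rotation lemma. In Section~3 we choose the path and prove Theorem~\ref{general}.

\section{Notations and lemmas}

From now on we write $d(v)=d_{\partial\cH}(v)$ and $s=r-1\geq 2$. Thus an edge containing $v$ accounts for at most $s$ neighbors of $v$. An edge is {\em large} if it has at least $3$ vertices.

In this section, $\cH$ is any $[r]$-graph on $n\geq 3$ vertices with no Hamiltonian Berge cycle, and
\[\cP=v_1,e_1,v_2,\ldots,e_{n-1},v_n\]
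is a Hamiltonian Berge path from $x=v_1$ to $y=v_n$. The {\em load} $\ell_{\cP}(v)$ of a vertex $v$ is the number of edges of $\cP$ containing $v$. An edge of $\cH$ is {\em free} if it is not in $E(\cP)$. Since $\cP$ cannot be closed to a Berge cycle,
\begin{equation}\label{free}
\mbox{no free edge contains both ends of the path.}
\end{equation}

The first lemma is Ore's crossing argument, applied to the free edges.

\begin{lemma}\label{cross}
$d(x)+d(y)\leq n-1+s\bigl(\ell_{\cP}(x)+\ell_{\cP}(y)\bigr)$.
\end{lemma}

\begin{proof}
At least $d(x)-s\ell_{\cP}(x)$ indices $i\in[n-1]$ have a free edge $f\supseteq\{x,v_{i+1}\}$, and at least $d(y)-s\ell_{\cP}(y)$ indices $i\in[n-1]$ have a free edge $g\supseteq\{v_i,y\}$. If the inequality fails, then some index $i$ has both. By~\eqref{free} we have $f\neq g$, so
\[v_1,e_1,\ldots,v_i,g,v_n,e_{n-1},\ldots,v_{i+1},f,v_1\]
is a Hamiltonian Berge cycle, a contradiction.
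\end{proof}

The second lemma moves one end of the path to a vertex of small load, without increasing the load of the other end.

\begin{lemma}\label{rotate}
Suppose $\cP$ has at most $q$ large edges. Let $Z\subseteq V(\cH)$ and $0<a\leq d(x)/s-|Z|$. Then there is a Hamiltonian Berge path $\cP'$ from some vertex $x'\notin Z$ to $y$ such that
\begin{enumerate}[\normalfont(a)]
\item $\cP'$ has at most one edge outside $E(\cP)$, and such an edge does not contain $y$;
\item $\ell_{\cP'}(x')\leq 2+(s-1)q/a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in[n-1]$, let $f_i=e_i$ if $x\in e_i$. Otherwise let $f_i$ be a free edge containing $\{x,v_{i+1}\}$, if there is one. Let $I$ be the set of indices $i$ for which $f_i$ is defined.

Every neighbor $v_{j+1}$ of $x$ lies in some $f_i$. Indeed, either $\{x,v_{j+1}\}$ lies in an edge $e_i$ of $\cP$, and then $f_i=e_i$, or it lies in a free edge, and then $j\in I$ and $v_{j+1}\in f_j$. Since each $f_i$ contains $x$, this gives $|I|\geq d(x)/s$. Hence the set $A=\{v_i:i\in I\}\setminus Z$ has size at least $a$.

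An edge $e_j$ has at most $s-1$ vertices other than $v_j$ and $v_{j+1}$, and it has none unless it is large. Therefore
\[\sum_{v\in A}\ell_{\cP}(v)\leq 2|A|+(s-1)q,\]
and some $x'=v_i\in A$ has $\ell_{\cP}(x')\leq 2+(s-1)q/a$. Let
\[\cP'=v_i,e_{i-1},\ldots,e_1,v_1,f_i,v_{i+1},e_{i+1},\ldots,v_n,\]
which is $\cP$ itself if $i=1$. Its edges are those of $\cP$ with $e_i$ replaced by $f_i$. Since $f_i$ either equals $e_i$ or is free, $\cP'$ is a Hamiltonian Berge path, and (a) follows from~\eqref{free}. The replaced edge $e_i$ contains $x'$, so $\ell_{\cP'}(x')\leq\ell_{\cP}(x')$, which gives (b).
\end{proof}

\section{Proof of Theorem~\ref{general}}

Suppose $\cH$ is a counterexample. Adding an edge preserves~\eqref{ore}, so we may assume that adding any new edge of size $2$ creates a Hamiltonian Berge cycle. Every vertex $v$ has $d(v)\geq d_0$: this follows from~\eqref{ore} if $v$ has a non-neighbor, and from $n>d_0$ otherwise.

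Call a pair of vertices {\em missing} if it is not itself an edge of $\cH$. (A missing pair may lie inside a large edge.) Some pair is missing, because the complete graph is Hamiltonian. Choose a missing pair $\{x,y\}$ for which
\[k=\min\{d(x),d(y)\}\]
is as large as possible. Note that $k\geq d_0=4s^4$.

\begin{claim}\label{few}
There is a Hamiltonian Berge path $\cP$ from $x$ to $y$ with at most $2k+1$ large edges.
\end{claim}

\begin{proof}
Adding the edge $\{x,y\}$ creates a Hamiltonian Berge cycle, which must use this edge. So $\cH$ has a Hamiltonian Berge path $\cP=v_1,e_1,\ldots,e_{n-1},v_n$ from $x$ to $y$. Whenever $\{v_i,v_{i+1}\}$ is an edge of $\cH$, we take it as $e_i$. The edges of $\cP$ remain distinct, since this edge contains no other pair. Now if $e_i$ is large, then $\{v_i,v_{i+1}\}$ is missing, so by the choice of $k$ it meets the set
\[L=\{v:d(v)\leq k\}.\]

If $2k\geq n$, the claim holds because $\cP$ has only $n-1$ edges. If $2k<n$, then the vertices of $L$ are pairwise adjacent by~\eqref{ore}, so $|L|\leq k+1$. As $L$ contains an end of $\cP$, it meets at most $2|L|-1\leq 2k+1$ of the pairs $\{v_i,v_{i+1}\}$.
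\end{proof}

We apply Lemma~\ref{rotate} twice, both times with $q=2k+2$. Since $k\geq s$,
\begin{equation}\label{average}
\frac{(s-1)q}{k/s}=2s(s-1)\Bigl(1+\frac1k\Bigr)\leq 2s(s-1)\Bigl(1+\frac1s\Bigr)=2s^2-2.
\end{equation}

First apply the lemma to the path $\cP$ of Claim~\ref{few}, with $Z=\emptyset$ and $a=k/s$. We obtain a Hamiltonian Berge path $\cP'$ from some $x'$ to $y$. It has at most $2k+2$ large edges by (a), and $\ell_{\cP'}(x')\leq 2s^2$ by (b) and~\eqref{average}.

Next let $Z$ be the set of vertices other than $x'$ that share an edge of $\cP'$ with $x'$. Then $|Z|\leq 2s^3\leq k/(2s)$. Since $d(y)\geq k$, we may apply the lemma to the reverse of $\cP'$, with this set $Z$ and $a=k/(2s)$. We obtain a Hamiltonian Berge path $\cP''$ from some $y'\notin Z$ to $x'$, and $\ell_{\cP''}(y')\leq 4s^2$ by (b) and~\eqref{average}.

By (a), every edge of $\cP''$ containing $x'$ is an edge of $\cP'$. Hence $\ell_{\cP''}(x')\leq 2s^2$, and since $y'\notin Z$, no edge of $\cP''$ contains both $x'$ and $y'$. By~\eqref{free} applied to $\cP''$, no other edge contains both. So $x'$ and $y'$ are non-adjacent. However, Lemma~\ref{cross} applied to $\cP''$ gives
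\[d(x')+d(y')\leq n-1+s(2s^2+4s^2)<n+4s^4=n+d_0,\]
contradicting~\eqref{ore}. This proves Theorem~\ref{general}, and with it Theorem~\ref{mainthm}. \qed

\section{Concluding remarks}

We chose the constants to keep the arithmetic short. Li, Lu, and Luo~\cite{LLL} conjectured that Theorem~\ref{mainthm} holds with $d_0=1$. The Pasch configuration shows that this requires a larger lower bound on $n$.

\begin{constr}
Let $\cH$ have vertex set $[6]$ and edges $\{1,3,5\}$, $\{1,4,6\}$, $\{2,3,6\}$, $\{2,4,5\}$.
\end{constr}

Here every vertex has four neighbors, so all degree sums in $\partial\cH$ equal $8=n+2$. With only four edges, $\cH$ has no Hamiltonian Berge cycle. Thus the least integer $d_0$ that works for all $n\geq 6$ lies between $3$ and $64$.

Our argument does not decide whether $d_0=1$ suffices when $n$ is large. For general $r$ and large $n$, a construction in~\cite{LLL} shows that $d_0\geq r-2$ is necessary, while Theorem~\ref{general} shows that $d_0=4(r-1)^4$ is sufficient. It would be interesting to determine the correct order of growth.

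\end{document}
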